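# Single-port tomography of cavity-coupled excitonic qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Off-diagonal peaks in two-dimensional spectra are the standard evidence that distant excitonic qubits are coupled through a cavity. Their interpretation, however, rests on an assumed model of the sample. Here we prove that the model can be recovered from the signal. We consider any number of quantum dots in an arbitrary lossy photonic network without exactly dark modes. For lifetime-limited damping, the linear and four-wave mixing responses at a single port determine the number of qubits, the transfer amplitude between every pair at all times, and the response to all higher orders in the field. The reconstruction is explicit and needs neither the network layout nor local access to the dots. We extend it to direct dot–dot coupling and, in part, to pure dephasing. It also shows that one port suffices for the tomography of a generic Bose–Hubbard lattice on any connected graph, removing the graph condition of existing boundary schemes.

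---

A photonic bus lets qubits exchange excitations over distances at which their direct interaction is negligible. Operating such a bus requires knowing which qubits it connects, and with what amplitude and phase. In a semiconductor these quantities are not set by design. Quantum dots form at random positions and energies, fabrication disorder mixes the photon modes, and often only one optical port is accessible.

Albert *et al.* [1] demonstrated the coupling of three excitons through one micropillar mode. They observed off-diagonal peaks in two-dimensional four-wave mixing (FWM) and reproduced them with a Tavis–Cummings model fitted to photoluminescence. They left open the relation between peak strength and coupling strength, and proposed extended photonic structures as the next step. Photon-mediated coupling has since been observed in nanocavities and waveguides [2,3], and double-quantum spectroscopy has reached individual dots [4].

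The inverse problem is much less developed. Linear response fixes a network only up to a change of basis, which mixes excitons with photons [5]. This ambiguity can be removed by exciting the dots individually with nanoplasmonic fields [6]. It can also be removed if the coupling graph is known and can be "infected" from the accessible sites [7]; from a single site, this allows only a chain. The closest result to ours, by Saxena *et al.* [8], reconstructs lossy Bose–Hubbard lattices from one- and two-photon boundary measurements under the same infection condition. Other approaches treat closed spin networks under global control [9], infer a graph by Bayesian updating [10], or refine a prescribed dimer model numerically [11].

In this Letter we solve the single-port inverse problem for a bus of unknown size and layout. The key is that only the dots saturate, so the third-order signal singles out the basis which linear spectroscopy leaves free. That nonlinearity can make an inverse problem solvable is known for wave equations [12]. To our knowledge, the uniqueness results and the reconstruction below are new.

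We consider $N$ two-level excitons and $D-N$ photon modes (see Methods). A single excitation evolves with $U(t)=e^{-iht}$, where the $D\times D$ matrix $h$ contains all frequencies, couplings and dampings. The port excites and detects a combination $u$ of photon modes. Let $e_n$ be the basis vector of dot $n$ and $P_n=e_ne_n^T$. The coherent coupling of two dots is the amplitude $U_{nm}(t)$ for an exciton to pass from $m$ to $n$. For lifetime-limited damping, exciting dot $m$ entangles the pair with concurrence $2|U_{nm}U_{mm}|$.

The data are the linear response $L(\omega)=u^\dagger G(\omega)u$, with $G(\omega)=(\omega-h)^{-1}$, and the FWM susceptibility $\chi(\omega_1,\omega_2,\omega_3)$ at $\omega=\omega_2+\omega_3-\omega_1$. We call a network *bright* if $L$ has $D$ poles, counted with multiplicity, so that no polariton is exactly dark. Some such condition is necessary, because a disconnected dot is invisible. It holds for almost all parameters on every connected graph, and for the sample of Ref. [1].

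Off-diagonal peaks alone do not establish coupling between qubits. Replace two of the three excitons of Ref. [1] by photon modes with the same parameters. The linear response is unchanged, and generically all twelve off-diagonal polariton peaks are present, although only one qubit remains (Supplementary Material (SM), Sec. V). In Ref. [1], temperature tuning supplies the missing information. Our main result is that the coherent response already contains it.

**Result 1.** *Consider two bright networks whose dots, as in Ref. [1], are electronically uncoupled and lifetime limited. They have the same $L$ and $\chi$ if and only if they have the same $N$ and $D$ and, after relabelling and rephasing the dots,*

$$h'=RhR^{-1},\qquad u'=Ru,\qquad u'^\dagger=u^\dagger R^{-1},\qquad R=1_N\oplus R_C ,\tag{1}$$

*where $R_C$ is invertible and acts on the photon modes only. Hence $L$ and $\chi$ determine all bare exciton energies and linewidths and all amplitudes $U_{nm}(t)$. They also determine the emitted field and the joint state of the qubits to every order in any drive.*

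No further genericity is assumed. The dots may be exactly degenerate or far from the port, and the bus may contain loops or be non-reciprocal.

The proof starts from the exciton-scattering form of the response [13,14],

$$\chi=-2\sum_{n,m=1}^N A_n(\omega)\,\bar C_n(\omega_1)\,T_{nm}(E)\,C_m(\omega_2)\,C_m(\omega_3).\tag{2}$$

Here $E=\omega_2+\omega_3$, $A_n=u^\dagger Ge_n$, $C_n=e_n^TGu$, $\bar C_n(z)=C_n(z^*)^*$, and

$$T=\Pi^{-1},\qquad \Pi_{nm}(E)=-i\int_0^\infty e^{iEt}\,U_{nm}(t)^2\,dt .\tag{3}$$

At fixed $E$, the residues of $\chi$ at the polariton frequencies form a $D\times D$ matrix. Its rank at large $E$ counts the qubits, and its range and kernel converge to the exciton and photon subspaces. Diagonalizing $h$ within the exciton subspace then separates dots of different complex frequency. Degenerate dots are separated by a linear condition, any spurious solution of which would produce a dark polariton (SM, Sec. II).

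Real dots can also couple directly and undergo pure dephasing. To treat these cases, write $C_n(z)\simeq\beta_nz^{-r_n-1}$ at large $z$, with $\beta_n\ne0$. Generically, $r_n$ is the number of couplings separating dot $n$ from the port.

**Result 2.** *For bright networks the following hold.*

*(a) Allow direct dot–dot couplings, with lifetime-limited damping. The conclusion of Result 1 holds if, in at least one of the two networks, no two dots share the same pair $(r_n,|\beta_n|)$. Direct and photon-mediated coupling are then determined separately.*

*(b) Allow direct couplings and arbitrary pure dephasing rates, and let $g_n=e_n^Thu$. At fixed real $\omega$ and $\omega_2$,*

$$\lim_{E\to\infty}E^3\chi=-2\,u^\dagger G(\omega)\,S\,G(\omega_2)\,u,\qquad S=\sum_n|g_n|^2P_n .\tag{4}$$

*Thus $L$ and $\chi$ determine $U_{nm}(t)$, up to rephasing, between all dots whose $|g_n|$ is nonzero and not shared by another dot.*

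*(c) For electronically uncoupled dots with arbitrary pure dephasing rates, $L$ and the two-photon field correlator $K$ determine $N$ and all products $U_{nm}(t)U_{mn}(t')$.*

Equation (4) has a simple meaning. A far-detuned pump Stark-shifts each dot in proportion to $|g_n|^2$, and the eigenvectors of this shift are the individual dots. The couplings reported in Ref. [1], 43, 40 and 31.5 μeV, are distinct, so part (b) covers all three excitons of that sample.

The method also applies to lattices of anharmonic resonators.

**Result 3.** *Consider a Bose–Hubbard lattice with local losses on any finite connected graph, driven and detected at one site. For almost all parameter values, $L$ together with either $\chi$ or $K$ yields the graph, all site frequencies, loss rates and Kerr constants, and all complex hopping amplitudes up to site phases. The procedure does not use the graph as an input.*

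The pair $(L,K)$ is the kind of data used in Ref. [8], whose authors expected boundary measurements to be insufficient for graphs violating the infection condition, such as that of the Haldane model. For generic parameters, one site is in fact enough.

These results are theoretical and have definite limits. They use three independent excitation frequencies, or equivalently three pulses with all time orderings, whereas Ref. [1] used two pulses. They do not cover spectral diffusion, phonon memory or intra-dot biexcitons. The limit $E\to\infty$ is a mathematical step: $\chi$ is rational, so finitely many values in any frequency window determine it. We prove Hölder stability against errors in these values, but no polynomial bound on the precision needed as the network grows. Within these limits, single-port FWM measures the coupling between every pair of qubits on an extended photonic bus, including qubits that cannot be addressed.

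## Methods

**Model:** We set $\hbar=1$. The operators $b_1,\dots,b_N$ lower the two-level dots, and $b_{N+1},\dots,b_D$ annihilate photons. With $a^\dagger=\sum_iu_ib_i^\dagger$, and $u_n=0$ on the dots,

$$\dot\rho=-i\Big[\sum_{ij}H_{ij}b_i^\dagger b_j+fa^\dagger+f^*a,\ \rho\Big]+\sum_{ij}\Gamma_{ij}\big(2b_j\rho b_i^\dagger-\{b_i^\dagger b_j,\rho\}\big).\tag{5}$$

Here $H$ is Hermitian, $\Gamma=\mathrm{diag}(\gamma_n)\oplus\Gamma_C$ is positive definite, and $h=H-i\Gamma$. Electronically uncoupled dots have $H_{nm}=0$ for distinct $n,m\le N$.

Pure dephasing adds $\sum_n\gamma_n^{\rm d}(2\hat N_n\rho\hat N_n-\{\hat N_n,\rho\})$, with $\hat N_n=b_n^\dagger b_n$. We then include $-i\gamma_n^{\rm d}$ in $h_{nn}$. In Result 3 all sites are bosonic with Kerr terms $\tfrac12\eta_nb_n^{\dagger2}b_n^2$, $\Gamma$ is diagonal, $u$ is a site vector, and $n$ runs over all $D$ sites.

**Observables:** For the drive $f=\sum_{j=1}^3f_je^{-i\omega_jt}$, $\chi$ is the coefficient of $f_1^*f_2f_3e^{-i\omega t}$ in the stationary field $\langle a\rangle$. The correlator $K$ is the coefficient of $f_2f_3$ in $\langle a(t)a(t')\rangle-\langle a(t)\rangle\langle a(t')\rangle$ for $t\ge t'$. It is accessible by homodyne correlation measurements [8,15].

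**Theory:** The forward formulas are known in form [13,14] and are derived in SM Sec. I to fix conventions. We also use linear realization theory [16] and the Łojasiewicz inequality [17]. Results 1–3 are proved in SM Secs. II–IV.

---

# Supplementary material

## I. Third-order response of $N$ dots in a photonic network

Equation (5) gives, exactly, for $\psi_i=\langle b_i\rangle$,

$$i\dot\psi=h\psi+uf-2\sum_{n=1}^Ne_n\sum_jh_{nj}\langle b_n^\dagger b_nb_j\rangle .\tag{S1}$$

Let $\rho_{pq}$ be the block of $\rho$ with $p$ excitations on the left and $q$ on the right. It starts at order $f^pf^{*q}$. Loss jumps and de-excitation by the drive contribute two orders higher. To leading order, therefore,

$$i\dot\rho_{pq}=\mathcal L\rho_{pq}+fa^\dagger\rho_{p-1,q}-f^*\rho_{p,q-1}a,\qquad \mathcal L\rho=\hat H\rho-\rho\hat H^\dagger+\mathcal J\rho ,\tag{S2}$$

where $\hat H=\sum h_{ij}b_i^\dagger b_j$ and $\mathcal J\rho=2i\sum_n\gamma_n^{\rm d}\hat N_n\rho\hat N_n$.

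For $\mathcal J=0$ the solution is $\rho_{pq}=|\Psi_p\rangle\langle\Psi_q|$, with $\Psi_0=|0\rangle$ and $i\dot\Psi_p=\hat H\Psi_p+fa^\dagger\Psi_{p-1}$. Define $\phi_j=\langle0|b_j|\Psi_1\rangle$ and $Y_{jk}=\langle0|b_jb_k|\Psi_2\rangle$. Then $\langle b_i^\dagger b_jb_k\rangle=\phi_i^*Y_{jk}$ at third order, and $i\dot\phi=h\phi+uf$.

The matrix $Y$ obeys the free two-boson equation, except that its entries $Y_{nn}$ on the dots stay zero. With $y=Y-\phi\phi^T$ and $s_n=2(hY)_{nn}$, this reads

$$i\dot y=hy+yh^T-\sum_ns_ne_ne_n^T,\qquad y_{nn}=-\phi_n^2 .\tag{S3}$$

The third-order part of Eq. (S1) is

$$i\dot\psi^{(3)}=h\psi^{(3)}-\sum_ne_n\phi_n^*s_n .\tag{S4}$$

The $f_2f_3$ component of Eq. (S3) gives $y_{nn}=-(\Pi s)_n$, so $(\Pi s)_n=2C_n(\omega_2)C_n(\omega_3)$. The matrix $\Pi$ is the compression of $(E-h\otimes1-1\otimes h)^{-1}$ to the vectors $e_n\otimes e_n$. For real $E$ its imaginary part is negative definite, so it is invertible. Substituting $s$ into Eq. (S4) proves Eq. (2). We also see that $\chi$ is rational and that

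$$T(E)/E\to1_N\qquad(E\to\infty).\tag{S5}$$

For Kerr sites the same equations hold, with the constraint $Y_{nn}=0$ and the definition of $s_n$ replaced by $s_n=-\eta_nY_{nn}$. For $\eta=\mathrm{diag}(\eta_n)$ invertible, Eq. (2) follows with

$$T=(\Pi-\eta^{-1})^{-1}\to-\eta .\tag{S6}$$

The correlator $K$ contains no factor $f^*$. It involves only operators of the form $|\Psi\rangle\langle0|$, on which $\mathcal J$ vanishes, so the following holds also with pure dephasing. By quantum regression, we apply $a$ to $\sum_p\Psi_p(t')$ and propagate to $t$. The initial vacuum amplitude is $u^\dagger\phi$, and the one-excitation amplitude is $(u^\dagger\phi)\phi+yu^*$. The terms proportional to $u^\dagger\phi$ give the product of the means. Hence $K=u^\dagger U(t-t')y(t')u^*$, and Eq. (S3) yields

$$K=-2e^{-iEt'}\sum_{nm}u^\dagger U(t-t')A_n(E-h)e_n\;T_{nm}(E)\,C_m(\omega_2)C_m(\omega_3).\tag{S7}$$

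Here and below, a scalar rational function with a matrix argument denotes the corresponding matrix function.

## II. Reconstruction of the excitonic qubits

We prove Result 1 by constructing $e_n$ and $e_n^T$ from the data.

**Linear response.** Expand $L=\sum_k\mu_k\omega^{-k-1}$, where $\mu_k=u^\dagger h^ku$. Let $\mathcal K$ have columns $h^qu$ and $\mathcal O$ have rows $u^\dagger h^p$, for $0\le p,q<D$. By realization theory [16], $L$ has $D$ poles exactly when both matrices are invertible. For a bright network it follows that the functions $C_n$ are linearly independent, and that no $A_n$ vanishes identically.

The number $D$ and the Hankel matrix $M=(\mu_{p+q})=\mathcal{OK}$ are known from $L$. So are

$$\mathcal K^{-1}h\mathcal K=M^{-1}(\mu_{p+q+1}),\qquad \mathcal K^{-1}u=(1,0,\dots,0)^T,\qquad u^\dagger\mathcal K=(\mu_0,\dots,\mu_{D-1}).$$

**Residue matrix.** Put $\omega_1=E-\omega$ and $\omega_3=E-\omega_2$. Take fixed circles enclosing the poles of $L$. For large $E$, the poles of $\bar C_n(E-\omega)$ and $C_m(E-\omega_2)$ lie outside them. Cauchy's formula applied to Eq. (2) gives

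$$-\frac12\oint\!\!\oint\frac{d\omega\,d\omega_2}{(2\pi i)^2}\,\omega^p\omega_2^q\,\chi=u^\dagger h^pQ(E)h^qu,\tag{S8}$$

$$Q(E)=\sum_{nm}\bar C_n(E-h)e_n\,T_{nm}(E)\,e_m^TC_m(E-h).\tag{S9}$$

Multiplying the matrix (S8) by $M^{-1}$ gives $\mathcal K^{-1}Q\mathcal K$. Thus $h$, $u$, the detection row $u^\dagger$ and $Q$ are all known in one common basis. Every operation below commutes with a change of basis, so we may analyse it in the physical one.

**Number of qubits and exciton subspace.** Write $Q=F\tilde TW$, where $F$ has columns $F_n$, $W$ has rows $W_m$, and

$$F_n=\frac{\bar C_n(E-h)e_n}{\bar C_n(E)},\qquad W_m=\frac{e_m^TC_m(E-h)}{C_m(E)},\qquad \tilde T_{nm}=\bar C_n(E)T_{nm}C_m(E).\tag{S10}$$

Every nonzero rational function $\xi$ satisfies $\xi(E-h)/\xi(E)\to1$. Hence $F_n\to e_n$, $W_m\to e_m^T$ and $WF\to1_N$. Since $\tilde T$ is invertible at large $E$, we have $\operatorname{rank}Q=N$. The projector onto the range of $Q$ along its kernel is

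$$F(WF)^{-1}W\ \to\ P_X=\sum_nP_n .\tag{S11}$$

For electronically uncoupled dots, $P_XhP_X=\sum_n\epsilon_nP_n$, where $\epsilon_n=h_{nn}$ is nonzero because its imaginary part is negative. The spectral decomposition of this matrix gives each $\epsilon_n$. It also gives the projector $P_B=\sum_{n\in B}P_n$ for each group $B$ of dots sharing one value $\epsilon$.

**Degenerate dots.** For rows $\ell,\ell'$ in the row space of $P_B$, put $C_{\ell'}(z)=\ell'G(z)u$. The assignment $\ell\otimes\ell'\mapsto\ell\,C_{\ell'}(E-h)$ is bilinear and computable from the data. It sends a tensor $x=\sum_{m,n\in B}x_{mn}\,e_m^T\otimes e_n^T$ to the row

$$w_x(E)=\sum_{m,n\in B}x_{mn}\,e_m^TC_n(E-h).$$

*Lemma. The row $w_x(E)$ lies in the row space of $Q(E)$ for all large $E$ if and only if $(x_{mn})$ is diagonal.*

*Proof.* The row space of $Q$ is spanned by the rows $e_m^TC_m(E-h)$, so every diagonal $x$ qualifies.

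For the converse we need an estimate. Let $\zeta$ range over a fixed space of rational functions of dimension at most two, and put $\|\zeta\|_E=|\zeta(E)|+|\zeta'(E)|$. We claim that $\|\cdot\|_E$ is a norm for large $E$ and that, uniformly in $\zeta$,

$$\zeta(E-h)=\zeta(E)-\zeta'(E)\,h+O(E^{-1})\,\|\zeta\|_E .\tag{S12}$$

In dimension two, choose a basis with $\xi_i\simeq z^{-k_i}$ and $k_1\neq k_2$. For $\zeta=\sum_i\kappa_i\xi_i$, put $v_i=\kappa_i\xi_i(E)$. Then

$$\begin{pmatrix}\zeta(E)\\ E\zeta'(E)\end{pmatrix}=\left[\begin{pmatrix}1&1\\-k_1&-k_2\end{pmatrix}+O(E^{-1})\right]\begin{pmatrix}v_1\\v_2\end{pmatrix}.$$

The limiting matrix is invertible, so $|v_i|=O(E)\|\zeta\|_E$. The Taylor remainder of $\kappa_i\xi_i(E-h)$ beyond first order in $h$ is $O(E^{-2})|v_i|$, which proves the claim. In dimension one the claim is immediate, and in addition $|\zeta'(E)|=O(E^{-1})|\zeta(E)|$.

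Now suppose that a non-diagonal $x$ qualifies. Put $V_m=\sum_nx_{mn}C_n$ for $m\in B$, and $V_m=0$ for the other dots. For each large $E$ there are numbers $c_m$ such that

$$\sum_{m=1}^Ne_m^T\,\zeta_m(E-h)=0,\qquad \zeta_m=V_m-c_mC_m .\tag{S13}$$

Each $\zeta_m$ lies in the fixed space spanned by $V_m$ and $C_m$. Since the $C_n$ are independent and $x$ is not diagonal, some $V_m$ is not a multiple of $C_m$. Therefore $Z=\sum_m\|\zeta_m\|_E>0$.

Along a suitable sequence $E\to\infty$, the rows $\sum_m\zeta_m(E)e_m^T/Z$ and $\sum_m\zeta_m'(E)e_m^T/Z$ converge to rows $\mathbf p$ and $\mathbf q$. These are supported on the dots and are not both zero. Equations (S12) and (S13) give

$$\mathbf p=\mathbf q\,h ,$$

so $\mathbf q\ne0$. For $m\notin B$ the space containing $\zeta_m$ is one-dimensional, so $\mathbf q_m=0$. Thus $\mathbf q$ is supported on $B$.

The photon components of $\mathbf qh$ vanish because those of $\mathbf p$ do. Its exciton components equal $\epsilon\,\mathbf q$, because the exciton block of $h$ is diagonal. Hence $\mathbf qh=\epsilon\,\mathbf q$. Since also $\mathbf qu=0$, we obtain $\mathbf q\mathcal K=0$, contradicting brightness. ∎

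The data therefore determine the span of the tensors $e_n^T\otimes e_n^T$, $n\in B$. Its rank-one elements are exactly the multiples of these tensors, and can be found by simultaneously diagonalizing two generic elements. This gives the rows $e_n^T$ up to scale. The dual basis in the range of $P_B$ gives the columns with reciprocal scales, and so each $P_n$ is determined.

**Normalization.** Knowing $P_n$ fixes $F_n$ and $W_n$ up to reciprocal factors. These cancel in the diagonal entries of $\tilde T=(WF)^{-1}WQF(WF)^{-1}$. The integer $r_n$ is the least $r$ with $P_nh^ru\neq0$, and $\beta_n=e_n^Th^{r_n}u$. By Eq. (S5),

$$|\beta_n|^2=\lim_{E\to\infty}E^{2r_n+1}\tilde T_{nn}(E).\tag{S14}$$

Choose the phase of each dot so that $\beta_n>0$. Then $e_n=P_nh^{r_n}u/|\beta_n|$, and $e_n^T$ follows from $P_n$.

For two networks with the same data, $R=\mathcal K'\mathcal K^{-1}$ maps $h,u,u^\dagger,Q$ to their primed counterparts. By the construction above, after relabelling and rephasing, $Re_n=e_n'$ and $e_n'^TR=e_n^T$. This is Eq. (1). Conversely, Eq. (1) preserves $L$, $A_n$, $C_n$ and $U_{nm}$, and hence $\chi$.

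**All orders.** Represent a normally ordered observable by a polynomial $O(z^*,z)$ in the photon amplitudes, whose coefficients are operators on the dots. Label the exciton and photon blocks by $X$ and $C$, and let $\sigma=(b_1,\dots,b_N)^T$. Equation (5) gives the Heisenberg generator

$$i\dot O=i\mathcal DO+[O,d+d^\dagger]+\sum_i\Big(\frac{\partial O}{\partial z_i}\,\nu_i-\nu_i^\dagger\,\frac{\partial O}{\partial z_i^*}\Big),$$

$$d=\sigma^\dagger h_{XC}\,z,\qquad \nu=h_{CC}\,z+h_{CX}\,\sigma+uf .$$

Here $\mathcal D$ acts on the dots alone and is fixed by $h_{XX}$.

Under Eq. (1) and $z'=R_Cz$, we have $d'=d$, $\nu'=R_C\nu$ and $u'^\dagger z'=u^\dagger z$. The generator is therefore unchanged, even if $R_C$ is not unitary. So are expectation values in the photon vacuum, which depend only on $O(0,0)$. At each order in $f$ the nonzero moments obey a finite linear system, so they agree for the two networks. This holds for any initial state of the dots, and completes the proof of Result 1.

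## III. Direct coupling and Kerr lattices

Equations (S8)–(S10) do not require $h_{XX}$ to be diagonal, and they also hold for Kerr sites. In both cases

$$E^{-\alpha}\,T\to\mathrm{diag}(t_n),$$

with $(\alpha,t_n)=(1,1)$ for dots and $(0,-\eta_n)$ for Kerr sites. We find the sites in order of increasing $r_n$.

Suppose the projectors $P_i$ are known for a set $I$ of sites, initially empty. Collect the corresponding columns and rows in $F_I$ and $W_I$, and define

$$\Theta=1-F_I(W_IF_I)^{-1}W_I .$$

This matrix does not depend on the unknown scales. It satisfies $\Theta F_I=0$, $W_I\Theta=0$ and $\Theta\to1-\sum_{i\in I}P_i$. Therefore

$$\Theta Q\Theta=\sum_{n,m\notin I}(\Theta F_n)\,\tilde T_{nm}\,(W_m\Theta),$$

with $\Theta F_n\to e_n$ and $W_m\Theta\to e_m^T$.

Let $r$ be the smallest $r_n$ outside $I$. For $n\notin I$, the quantity $E^{r+1}C_n(E)$ tends to $\beta_n$ if $r_n=r$, and to zero otherwise. Hence

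$$\lim_{E\to\infty}E^{2r+2-\alpha}\,\Theta Q\Theta=\sum_{n\notin I,\ r_n=r}t_n|\beta_n|^2P_n .\tag{S15}$$

The limit is nonzero, so $r$ can be read from the decay of $\Theta Q\Theta$. If the weights $t_n|\beta_n|^2$ in the sum are distinct, the $P_n$ are its spectral projectors. We add these sites to $I$ and repeat until $\Theta Q\Theta$ vanishes identically, which happens exactly when no site remains.

**Direct coupling.** Equation (S15) holds for every bright network. If two networks share their data, the limits agree at each stage. Nonzero eigenvalues that are simple for one network are then simple for the other, so the projectors agree. Normalization by Eq. (S14) and the all-orders argument apply unchanged. This proves Result 2(a).

**Genericity.** Fix a connected graph, with local losses and the port on one site. Let $d_n$ be the graph distance from the port. The quantity $(h^{d_n}u)_n$ is a sum of products of couplings over shortest paths. The conditions we need are that

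- $\det\mathcal K\,\det\mathcal O\ne0$;
- $(h^{d_n}u)_n\ne0$, so that $r_n=d_n$;
- the weights $t_n|(h^{d_n}u)_n|^2$ are nonzero and distinct.

Each condition is the non-vanishing of a polynomial in the real parameters. It therefore holds almost everywhere if it holds at one point.

Keep only the couplings on a shortest-path spanning tree, and take them real. Then $(h^{d_n}u)_n$ is a single product, whose modulus can be set freely by the last edge. This gives the second and third conditions. For the first, take distinct site energies and weak tree couplings. To leading order, the port component of the eigenvector localized at site $j$ is the product of the couplings on its path to the port, divided by nonzero energy differences. All eigenvectors thus overlap the port. Since $h$ is symmetric with distinct eigenvalues, the network is bright.

**Kerr lattices.** For generic parameters, Eq. (S15) yields all $D$ projectors from $\chi$. If $K$ is measured instead, apply $(i\partial_t)^p$ at $t=t'$ to Eq. (S7) and integrate over $\omega_2$ as in Eq. (S8). This gives $Q$ with $A_n$ in place of $\bar C_n$. Because the hopping is Hermitian and $r_n=d_n$, we have $A_n(z)\simeq\beta_n^*z^{-r_n-1}$, so Eq. (S15) is unchanged.

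The projectors fix $h$ in the site basis up to a diagonal similarity. This gives the graph and the complex site energies. The conditions $|h_{nm}|=|h_{mn}|$ fix the relative moduli of the scale factors along every edge, leaving only site phases and an irrelevant common factor. The port site is the one with $P_nu\neq0$. The $|\beta_n|$ are now known, and the eigenvalues $-\eta_n|\beta_n|^2$ give the Kerr constants. This proves Result 3.

## IV. Pure dephasing

Equation (S1) remains exact with pure dephasing. In Eq. (S2) write $\rho_{pq}=|\Psi_p\rangle\langle\Psi_q|+\delta\rho_{pq}$, where $\delta\rho_{p0}=\delta\rho_{0q}=0$.

The factorized part gives Eq. (2). Since $u_n=0$ on the dots, $C_n(z)=g_nz^{-2}+O(z^{-3})$. Together with Eq. (S5), this part has the limit (4). It remains to show that the FWM component of $\delta\rho_{21}$ is $O(E^{-4})$ at fixed $\omega$ and $\omega_2$.

On each block other than $\rho_{00}$, the generator $-i\mathcal L$ is strictly dissipative in the Hilbert–Schmidt norm. Indeed, its Hamiltonian part is anti-Hermitian, its dephasing part is non-positive, and $\Gamma>0$. The resolvent of $\mathcal L$ therefore exists at every real frequency.

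We label components by the drive tones they contain, with tone 1 conjugated. Define

$$\Xi=\mathcal J\big(|\Psi_1^{(2)}\rangle\langle\Psi_1^{(1)}|\big)=O(E^{-2}).$$

This term drives $\delta\rho_{11}^{(12)}$ at the frequency $\omega_2-\omega_1=-E+O(1)$. The source of $\delta\rho_{11}^{(13)}$ is $O(E^{-4})$ and has the fixed frequency $\omega-\omega_2$. Thus

$$\delta\rho_{11}^{(12)}=-\Xi/E+O(E^{-4}),\qquad \delta\rho_{11}^{(13)}=O(E^{-4}).$$

The FWM component obeys

$$(\omega-\mathcal L)\,\delta\rho_{21}=a^\dagger\delta\rho_{11}^{(12)}+a^\dagger\delta\rho_{11}^{(13)}+\mathcal J\big(|\Psi_2^{(23)}\rangle\langle\Psi_1^{(1)}|\big),\tag{S16}$$

in which

$$\Psi_2^{(23)}=(E-\hat H)^{-1}a^\dagger\big(\Psi_1^{(2)}+\Psi_1^{(3)}\big)=a^\dagger\Psi_1^{(2)}/E+O(E^{-2}).$$

The operator $a^\dagger$ commutes with every $\hat N_n$, and $\langle\Psi_1^{(1)}|\hat N_n=O(E^{-2})$. The last term of Eq. (S16) is therefore $a^\dagger\Xi/E+O(E^{-4})$. It cancels the leading part of the first term, so $\delta\rho_{21}=O(E^{-4})$. This proves Eq. (4).

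The Laurent coefficients of Eq. (4) give $\mathcal OS\mathcal K$, and hence $S$ in the common basis. Each simple nonzero eigenvalue gives $|g_n|^2$ and $P_n$. With the phase convention $g_n>0$, we obtain $e_n=P_nhu/|g_n|$. This proves Result 2(b).

Equation (S7) holds with dephasing and gives $Q$ with $A_n$ in place of $\bar C_n$. Up to the determination of the $P_n$, Sec. II uses only that this factor is a nonzero rational function. It therefore yields $N$, all $P_n$, and $U_{nm}(t)U_{mn}(t')=\mathrm{Tr}[P_nU(t)P_mU(t')]$. This proves Result 2(c).

## V. Off-diagonal peaks and measurement errors

**Peak strengths.** For distinct polariton frequencies $\lambda_j$, write $A_n=\sum_ja_{nj}/(\omega-\lambda_j)$ and $C_n=\sum_jc_{nj}/(\omega-\lambda_j)$. In the two-pulse experiment of Ref. [1] with delay $\tau>0$, Eq. (S4) gives a signal proportional to

$$\sum_n\int_0^t u^\dagger U(t-t')e_n\;[U(t'+\tau)u]_n^*\;s_n(t')\,dt' .$$

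By Eq. (S3), the Laplace transform of $s_n$ is, up to a constant, the rational function

$$\tilde s_n(E)=\sum_mT_{nm}(E)\int_0^\infty e^{iEt}\,[U(t)u]_m^2\,dt .$$

Provided $\lambda_j+\lambda_k^*$ is not a pole of $\tilde s$, the first-rung peak $e^{-i\lambda_jt+i\lambda_k^*\tau}$ has an amplitude proportional to

$$\sum_na_{nj}\,c_{nk}^*\,\tilde s_n(\lambda_j+\lambda_k^*).\tag{S17}$$

In Ref. [1], $h$ is symmetric and couples one cavity mode to dots with distinct $\epsilon_n$ and $g_n\ne0$. An eigenvector $v$ satisfies $(\lambda-\epsilon_n)v_n=g_nv_C$. If $v_C=0$, it is supported on one dot, and the cavity row of the eigenvalue equation forces it to vanish. Hence all its components are nonzero. The sample is therefore bright, and all $a_{nj}$ and $c_{nj}$ are nonzero.

Now keep $h$ but make sites 2 and 3 photon modes. Only $n=1$ remains in Eq. (S17), and $\tilde s_1$ is a nonzero rational function. A common change of damping, $h\to h-i\delta$, leaves $a_{1j}$, $c_{1k}$ and $\lambda_j+\lambda_k^*$ fixed, and sends $\tilde s_1(E)$ to $\tilde s_1(E+2i\delta)$. For all but finitely many $\delta$, this one-qubit network therefore shows all sixteen peaks.

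**Counting qubits in noisy data.** At any fixed $E$, Eq. (2) shows that a matrix of samples of $\chi$, with rows indexed by $\omega$ and columns by $\omega_2$, has rank at most $N$. This requires lifetime-limited damping but not brightness. If the measurement error has operator norm at most $\varepsilon$, then $k$ singular values exceeding $\varepsilon$ certify $N\ge k$. For a bright network, Sec. II shows that rank $N$ is attained for suitable frequencies. The two networks just compared have ranks three and one.

**Stability.** Fix $N$, $D$ and a compact semialgebraic family of networks satisfying the hypotheses of Result 1. The functions $L$ and $\chi$ are ratios of polynomials whose degrees are bounded in terms of $D$. After cross-multiplication, agreement on a sufficiently large finite product grid implies agreement everywhere. The grid may lie in any real frequency window.

For two networks in the family, let $\Delta$ be the largest difference of their responses on this grid, and let

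$$\mathcal E=\min_V\int_0^\infty\big\|U_{XX}(t)-VU'_{XX}(t)V^\dagger\big\|_{\rm HS}^2\,dt ,$$

where $V$ ranges over relabellings and rephasings of the dots. The integral is obtained by solving linear Sylvester equations, so both $\Delta$ and $\mathcal E$ are continuous semialgebraic functions of the parameters. By Result 1, $\Delta=0$ implies $\mathcal E=0$.

The Łojasiewicz inequality [17] states that two continuous semialgebraic functions on a compact semialgebraic set, with this inclusion of zero sets, satisfy $|\mathcal E|^k\le c\,|\Delta|$ for some integer $k\geq1$ and constant $c$. The reconstructed transfer amplitudes are thus Hölder continuous in finitely many measured values, with constants that depend on the family and the grid.
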